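\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zm}{\mathbb{Z}_-}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ro}{\varrho}
\newcommand{\iv}{^{-1}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the Basor--Ehrhardt formulas for
symmetric Toeplitz + Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the asymptotic formulas of Basor and Ehrhardt for
$\det(T_N(c)+H_N(c))$, where $c$ is an even distribution of Fisher--Hartwig
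type or an even piecewise continuous function. The proof covers their whole
parameter range and their error term, and it does not use the
Fisher--Hartwig theorem for Toeplitz determinants.
\end{abstract}

\section{Introduction}

Averages of products over the eigenvalues of a random orthogonal matrix are
Toeplitz + Hankel determinants with an even symbol. The symbol has jumps if
one counts eigenvalues in an arc, and zeros or poles if one takes powers of
the characteristic polynomial. This leads to the study of
\[
M_N(c)=T_N(c)+H_N(c)=\big(c_{j-k}+c_{j+k+1}\big)_{j,k=0}^{N-1},
\]
where the $c_k=c_{-k}$ are the Fourier coefficients of a singular function,
or of a distribution, on the unit circle $\T$.

Basor and Ehrhardt \cite{BE} found the asymptotics of $\det M_N(c)$. Their
Theorem~6.1 treats even distributions of Fisher--Hartwig type, with an error
estimate. Their Theorem~7.2 treats jumps multiplied by a function in the
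Besov class $B^1_1$. They pass to a skewsymmetric Toeplitz determinant and
compare it with a symmetric one. This requires Ehrhardt's proof of the
Fisher--Hartwig conjecture \cite{E}, the operator calculus behind that proof,
and a localization theorem from \cite{BE1}. Later Deift, Its and Krasovsky
\cite{DIK,DIK2} treated integrable symbols, with singularities also allowed
at $\pm1$, by a Riemann--Hilbert analysis of orthogonal polynomials. Both
approaches rest on the Fisher--Hartwig theorem for Toeplitz determinants with
several singularities, and much of the work lies in that theorem.

Our aim is to prove both theorems of \cite{BE} without it. About Toeplitz and
Toeplitz + Hankel determinants we quote only three exact identities. The
simplification comes from the following observation. If a sequence of
analytic functions grows at most like a power of $N$, then a complete
asymptotic expansion on one small segment controls it everywhere. It is
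therefore enough to do the asymptotic analysis for small imaginary exponents,
where every inverse is a Neumann series. For general exponents a crude upper
bound suffices, and no inverse or local parametrix has to be constructed.

Several ingredients are borrowed. Regularizing the symbol, applying the
Borodin--Okounkov identity and comparing with an exactly known determinant is
the method of Basor and Widom \cite{BW}; see also \cite{BEW}. Almost analytic
extensions were used for smooth weights on $\T$ in \cite{MM}. Smoothing at
scale $1/N$ and factoring out a sectorial symbol are familiar devices.
Analytic continuation from small exponents is a known way to identify a limit
whose existence has been proved separately; see, for example, \cite{CMNN}.
Here it is combined with Richardson extrapolation so that it also gives the
existence of the limit and the rate. We have not seen this done before.

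The sections are arranged as follows. Section~\ref{s2} states the three
identities. Section~\ref{s3} introduces the symbols and proves that
\[
|\det M_N(c)|\le N^C .
\]
Section~\ref{s4} gives the expansion for small imaginary exponents, and
Section~\ref{s5} the continuation lemma. In Section~\ref{s6} these are
combined into the formula for distributions. Section~\ref{s7} deduces the
formula for piecewise continuous functions.

\section{Known identities for Toeplitz and Toeplitz plus Hankel determinants}
\label{s2}

We write $\tilde f(z)=f(1/z)$ and $H^{(n)}(f)=(f_{n+1+j+k})_{j,k\ge0}$, and we
denote the trace norm by $\|\cdot\|_1$. If $a$ has a sufficiently smooth
logarithm, put
\begin{gather*}
G[a]=\exp[\log a]_0,\qquad
a_\pm(z)=\exp\sum_{k\ge1}[\log a]_{\pm k}z^{\pm k},\\
E[a]=\exp\sum_{k\ge1}k[\log a]_k[\log a]_{-k},\qquad
\wh E[a]=\exp\sum_{k\ge1}\Big(\frac k2[\log a]_k^2+[\log a]_{2k-1}\Big).
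\end{gather*}
Powers of $a_\pm$ are defined by these exponents. All other powers are
principal.

The first identity below is due to Geronimo and Case \cite{GC} and to Borodin
and Okounkov \cite{BO}. The second is \cite[Proposition~4.1, case~(I)]{BE2}.
Both have short proofs from Jacobi's formula for complementary minors.

\begin{theorem}
Let $\log a\in C^\infty(\T)$. Then
\begin{equation}\label{BOT}
\det T_n(a)=G[a]^nE[a]
\det\big(I-H^{(n)}(a_-/a_+)H^{(n)}(\tilde a_+/\tilde a_-)\big).
\end{equation}
If $a$ is even, then
\begin{equation}\label{BOM}
\det M_N(a)=G[a]^N\wh E[a]\det\big(I+H^{(2N)}(a_-/a_+)\big).
\end{equation}
\end{theorem}

The third identity is due to B\"ottcher and Silbermann \cite{BS}; two
elementary proofs are in \cite{BoW}. Here $G(\cdot)$ is the Barnes function.

\begin{theorem}
Let $\omega_{\ga,\delta}(z)=(1-z)^\ga(1-1/z)^\delta$ with
$\Re(\ga+\delta)>-1$ and $\Re\ga,\Re\delta>-1$. Then
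\begin{equation}\label{pure}
\det T_n(\omega_{\ga,\delta})=
\frac{G(1+\ga)G(1+\delta)}{G(1+\ga+\delta)}\,\Phi(n;\ga,\delta),
\end{equation}
where
\[
\Phi(n;\ga,\delta)=
\frac{G(1+n)G(1+n+\ga+\delta)}{G(1+n+\ga)G(1+n+\delta)}.
\]
\end{theorem}

Stirling's formula for $G$ gives, locally uniformly in $(\ga,\delta)\in\C^2$,
\begin{equation}\label{stirling}
\Phi(n;\ga,\delta)=n^{\ga\delta}\big(1+O(1/n)\big).
\end{equation}

We also use the orthonormal basis
$e_k(\theta)=\sqrt{2/\pi}\cos(k+\frac12)\theta$, $k\ge0$, of $L^2(0,\pi)$.
For bounded even $f$, the product formula for cosines gives
\begin{equation}\label{gram}
f_{j-k}+f_{j+k+1}=\int_0^\pi f(e^{i\theta})e_j(\theta)e_k(\theta)\,d\theta .
\end{equation}
Thus $M_N(f)$ is a compression of the operator $M(f)$ of multiplication by $f$.

\section{Preliminary results for even distributions of Fisher--Hartwig type}
\label{s3}

Let $\Zm=\{-1,-2,\dots\}$. The Fourier coefficients of $\omega_{\ga,\delta}$
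are
\[
\frac{(-1)^k\,\Gamma(1+\ga+\delta)}{\Gamma(1+\ga-k)\Gamma(1+\delta+k)} .
\]
They define a distribution $\omega_{\ga,\delta}$, analytic in the exponents,
whenever $\ga+\delta\notin\Zm$. If one exponent is kept equal to zero, they
reduce to signed binomial coefficients, and the distribution is entire in the
other exponent. In each case it equals $(1-z)^\ga(1-1/z)^\delta$ away from
$z=1$. With $\ga=\alpha+\beta$ and $\delta=\alpha-\beta$, we have near
$\theta=0$
\begin{equation}\label{local}
\omega_{\ga,\delta}(e^{i\theta})=
\Big(\frac{\sin(\theta/2)}{\theta/2}\Big)^{2\alpha}e^{i\beta\theta}\,
\big(e^{-i\pi\beta}\theta_+^{2\alpha}+e^{i\pi\beta}\theta_-^{2\alpha}\big).
\end{equation}
This is clear for $\Re\alpha>0$ and follows in general by analyticity. The
last factor is a homogeneous distribution of degree $2\alpha$. For
$\beta=\pm\alpha$ it is $e^{\mp i\pi\alpha}(\theta\pm i0)^{2\alpha}$, which is
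entire in $\alpha$ \cite[Section~3.2]{H}.

Fix $2R$ distinct points $t_j\in\T$, $j=\pm1,\dots,\pm R$, with
$t_{-j}=t_j\iv$, and a partition $\{1,\dots,R\}=M_0\cup M_\pm\cup M_\pm^*$.
We call the exponents $\ga_j\in\C$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\ga_r+\ga_{-r}\notin\Zm$ for $r\in M_0$;
\item[(b)] $\ga_{-r}=0$ for $r\in M_\pm$;
\item[(c)] $\ga_{-r}=0$ and $\ga_r\in\Zm$ for $r\in M_\pm^*$.
\end{itemize}
Let $b$ be even with $\log b\in C^\infty(\T)$, and put
\begin{equation}\label{c}
c(z)=b(z)\prod_j\omega_{\ga_j,\ga_{-j}}(z/t_j).
\end{equation}
The product is defined because the singular supports are disjoint. With
$\ga_{\pm r}=\alpha_r\pm\beta_r$ for $r\in M_0$, these are the even
distributions considered in \cite{BE}. Let
\[
J=M_0\cup(-M_0)\cup M_\pm .
\]
Only the exponents with $j\in J$ will be varied. The others are fixed
nonpositive integers.

For $0<\ep\le1$ we regularize $c$ by the smooth even function
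\[
c_\ep(z)=b(z)\prod_j a_{j,\ep}(z/t_j),\qquad
a_{j,\ep}(z)=(1-e^{-\ep}z)^{\ga_j}(1-e^{-\ep}/z)^{\ga_{-j}} .
\]
Then $G[c_\ep]=G[b]$ and
\begin{equation}\label{logc}
[\log c_\ep]_k=[\log b]_k-\frac{e^{-\ep k}}{k}\sum_j\ga_jt_j^{-k},
\qquad k\ge1 .
\end{equation}
Put $\Omega=\sum_{r\in M_0}\ga_r\ga_{-r}$. Inserting \eqref{logc} into the
definition of $\wh E$ and summing the logarithmic series, we find that
$(1-e^{-2\ep})^\Omega\wh E[c_\ep]$ tends, as $\ep\to0$, to
\begin{equation}\label{E0}
\cE_0=\wh E[b]\prod_j b_-(t_j)^{-\ga_j}
\frac{(1-t_j\iv)^{\ga_j/2}}{(1+t_j\iv)^{\ga_j/2}}
\prod_{j+l\ne0}(1-t_j\iv t_l\iv)^{-\ga_j\ga_l/2}.
\end{equation}
The last product is over ordered pairs. We also set
\begin{equation}\label{E}
\cE=\cE_0\prod_{r\in M_0}
\frac{G(1+\ga_r)G(1+\ga_{-r})}{G(1+\ga_r+\ga_{-r})},\qquad
\Phi_N=\prod_{r\in M_0}\Phi(2N;\ga_r,\ga_{-r}).
\end{equation}

We now prove the upper bound, by comparison with a smooth positive symbol.

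\begin{lemma}\label{l.major}
Let $f$ and $h$ be smooth even functions, with $h$ real and $|f|\le e^h$. Then
\[
\log|\det M_N(f)|\le
Nh_0+\sum_{k\ge1}\Big(\frac k2h_k^2+|h_k|\Big)+N^{-1/2}\|h'\|_{L^2}.
\]
\end{lemma}
\begin{proof}
By \eqref{gram} and Andr\'eief's formula,
\[
\det M_N(f)=\frac1{N!}\int_{[0,\pi]^N}\det\big(e_k(\theta_l)\big)^2
\prod_lf(e^{i\theta_l})\,d\theta_l .
\]
Hence $|\det M_N(f)|\le\det M_N(e^h)$. Apply \eqref{BOM} with $a=e^h$. The
function $\psi=a_-/a_+=\exp\sum_{k\ge1}h_k(z^{-k}-z^k)$ is unimodular, has
real Fourier coefficients, and satisfies $\|\psi'\|_{L^2}=\|h'\|_{L^2}$. So
$X=H^{(2N)}(\psi)$ is a selfadjoint contraction, and
\[
\log\det(I+X)\le\tr X\le\sum_{k>2N}|\psi_k|\le N^{-1/2}\|h'\|_{L^2}
\]
by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{p.bound}
Let $G[b]=1$, and let $(\ga_j)_{j\in J}$ range over a compact set of
admissible values. There is a constant $C$ such that $|\det M_N(c)|\le N^C$
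for all $N\ge2$.
\end{proposition}
\begin{proof}
Choose an even Schwartz function $V$ with $\int V(x)e^{-i\xi x}dx=1$ for
$|\xi|\le2$, and put $V_\lambda(x)=\lambda V(\lambda x)$. Regard $c$ as a
periodic distribution on $\R$, and let $f=c*V_N$. Then $f_k=c_k$ for
$|k|\le2N$, so $M_N(f)=M_N(c)$. With $\ep=1/N$, we claim that
\begin{equation}\label{claim}
|f|\le|c_\ep|(1+Cw),\qquad
w(z)=\ep+\sum_j\frac{\ep}{|1-e^{-\ep}z/t_j|}.
\end{equation}

At a fixed distance from the points $t_j$ this holds because
$f-c_\ep=O(\ep)$. Near $t_j$, write $z=t_je^{i\theta}$ and
$d=\ga_j+\ga_{-j}$. There we have
\[
|c_\ep|\asymp(\ep+|\theta|)^{\Re d},\qquad
w\asymp\frac{\ep}{\ep+|\theta|},\qquad
c=c_\ep\big(1+O(w)\big)\ \text{ if }|\theta|\ge\ep .
\]
By \eqref{local}, $c=gu$ near $\theta=0$, where $g\in C_c^\infty(\R)$ and $u$
is homogeneous of degree $d$. On a smaller neighborhood, $f-(gu)*V_N$
decreases faster than every power of $N$. If $|\theta|\le\ep$, homogeneity
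gives
\[
((gu)*V_N)(\theta)=\ep^d\big\langle u(y),\,g(\ep y)V(N\theta-y)\big\rangle
=O(\ep^{\Re d}),
\]
since the test functions stay bounded in the Schwartz space. If
$\pm\theta\ge\ep$, it gives
\[
((gu)*V_N)(\theta)
=|\theta|^d\big\langle u(y),\,g(|\theta|y)V_{N|\theta|}(\pm1-y)\big\rangle
=c+O\Big(\frac{|\theta|^{\Re d}}{N|\theta|}\Big),
\]
since $V_{N|\theta|}$ is an approximate identity and $u$ is tempered and
smooth near $\pm1$. This proves \eqref{claim}. The estimates are uniform in
the exponents, on which $g$ and $u$ depend continuously.

Now apply Lemma~\ref{l.major} with $h=\log|c_\ep|+Cw$. The $L^1$ norms of $w$,
$w'$ and $w''$ are $O(N\iv\log N)$, $O(1)$ and $O(N)$. Together with
\eqref{logc} this gives
\[
Nh_0=O(\log N),\qquad h_k=O\big(\min\{1/k,\,N/k^2\}\big)\quad(k\ge1).
\]
The bound in the lemma is therefore $O(\log N)$.
\end{proof}

\section{An expansion theorem for small imaginary exponents}
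\label{s4}

In the next theorem only the leading term is computed. Of the other terms we
need just the form. Put
\[
\zeta_j=t_j^{-2N}N^{\ga_j-\ga_{-j}},\qquad j\in J .
\]

\begin{theorem}[Expansion Theorem]\label{t.exp}
Let $G[b]=1$. There is an $\eta>0$ such that, if $\ga_j\in i[-\eta,\eta]$ for
all $j\in J$, then for every $K\ge1$
\begin{equation}\label{exp}
\frac{\det M_N(c)}{\Phi_N}=\cE+\sum_{k=1}^{K-1}N^{-k}p_k(\zeta)+O(N^{-K}).
\end{equation}
Here $p_k$ is a polynomial of degree at most $k$ whose coefficients do not
depend on $N$, and $p_k(0)=0$ if $M_0=\emptyset$. The coefficients and the
implied constant are bounded uniformly in the exponents.
\end{theorem}

We need one trace norm estimate.

\begin{lemma}\label{l.trace}
Let $\kappa(x,y)$ be $1$ or $x/(x+y)$, and let $F$ be smooth. The integral
operator on $L^2(0,\infty)$ with kernel $k=\kappa e^{-x-y}F$ has trace norm at
most
\[
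C\sup_{x,y>0}e^{-(x+y)/2}\big(|F|+|\partial_yF|\big).
\]
\end{lemma}
\begin{proof}
The formula
$k(x,y)=-\int_0^\infty\partial_\xi k(x,\xi)\mathbf 1_{(0,\xi)}(y)\,d\xi$
writes the operator as an integral of operators of rank one. Its trace norm is
thus at most $\int_0^\infty\sqrt y\,\|\partial_yk(\cdot,y)\|_{L^2}\,dy$. Now
use $|\kappa|\le1$ and $|\partial_y\kappa|\le1/y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exp}]
We apply \eqref{BOM} to $c_\ep$. All estimates are uniform in $\ep$ and in the
exponents.

\emph{Step 1: the Fourier coefficients.} The Hankel symbol in \eqref{BOM} is
\[
\psi(z)=v(z)\prod_j\varphi_j(z/t_j),\qquad v=\frac{b_-}{b_+},\qquad
\varphi_j(z)=\frac{(1-e^{-\ep}/z)^{\ga_{-j}}}{(1-e^{-\ep}z)^{\ga_j}} .
\]
If $j\notin J$, then $\varphi_j$ is analytic in $|z|>1$. If $j\in J$, it is
bounded and analytic there outside the cut $[e^\ep,\infty)$. Deforming $\T$
onto this cut gives
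\begin{equation}\label{phi}
[\varphi_j]_{m+1}=\int_0^\infty e^{-mx}\mu_j(x)\,dx,\qquad m\ge0,
\end{equation}
where $\mu_j(x)=0$ for $x\le\ep$ and
\[
\mu_j(x)=\frac{\sin\pi\ga_j}{\pi}\,e^{-x}
(e^{x-\ep}-1)^{-\ga_j}(1-e^{-x-\ep})^{\ga_{-j}},\qquad x>\ep .
\]
Since the exponents are imaginary, $|\mu_j|\le C\eta$.

To do the same for $\psi$, choose $\chi\in C_c^\infty(-1,1)$ equal to $1$ near
$0$, and extend $v$ by
\[
v(e^{x+i\theta})=\chi(x)\sum_kv_k\,\chi(kx)e^{k(x+i\theta)} .
\]
This function is smooth, and $\bar\partial v$ vanishes to infinite order on
$\T$. The product of the $\varphi_j(z/t_j)$ is $O((|z|-1)^{-C})$ for
$1<|z|<e$. Apply Stokes' formula to $\psi(z)z^{-m-2}dz$ in $|z|>1$ with the
cuts removed. The area term is $O(\int_0^1x^Ke^{-mx}dx)$ for every $K$, so
\begin{equation}\label{psi}
\psi_{m+1}=\sum_{j\in J}t_j^{-m}\int_0^\infty e^{-mx}\mu_j(x)u_j(x)\,dx
+O(m^{-K}),
\end{equation}
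where
\[
u_j(x)=t_j\iv v(t_je^x)\prod_{l\ne j}\varphi_l(e^xt_j/t_l).
\]
The function $u_j$ is smooth in $(x,\ep)\in[0,\infty)\times[0,1]$ and vanishes
for $x\ge1$. From $v\tilde v=1$ and $\varphi_l\tilde\varphi_{-l}=1$ we get
\begin{equation}\label{uu}
u_r(0)u_{-r}(0)=1,\qquad r\in M_0 .
\end{equation}

\emph{Step 2: comparison with single singularities.} Define
$L:L^2(0,\infty)^J\to\ell^2$ by
\[
(Lf)_k=\sum_{j\in J}t_j^{-k}\int_0^\infty e^{-(N+k)x}f_j(x)\,dx .
\]
By Hilbert's inequality, $\|L\|^2\le\pi|J|$. Let $W$ multiply the $j$th
component by $t_j^{-2N}\mu_ju_j$. Summing the errors in \eqref{psi} over all
matrix entries, we obtain
\[
\|H^{(2N)}(\psi)-LWL^T\|_1=O(N^{-K})\quad\text{for every }K.
\]
The columns of $WL^T$ decay exponentially in norm, because $\mu_j=0$ on
$(0,\ep)$. So $WL^T$ is trace class, and $\det(I+LWL^T)=\det(I+S)$ with
$S=WL^TL$. The kernel of $S$ is
\[
S_{jl}(x,y)=t_j^{-2N}\mu_j(x)u_j(x)
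\frac{e^{-N(x+y)}}{1-t_j\iv t_l\iv e^{-x-y}},\qquad j,l\in J .
\]
The denominator vanishes at the origin only if $l=-j$. Let $S^0$ be obtained
by keeping only these blocks and replacing $u_j(x)$ by $u_j(0)$. Choose $\eta$
so small that $LWL^T$ and $S^0$ have norm at most $1/2$.

The operator $S^0$ splits over the pairs $\{r,-r\}$, $r\in M_0$. By
\eqref{uu}, \eqref{phi} and the same interchange of factors, such a pair
contributes to $\det(I+S^0)$ the factor
\begin{align*}
\det(I-S^0_{r,-r}S^0_{-r,r})
&=\det\big(I-H^{(2N)}(\varphi_r)H^{(2N)}(\varphi_{-r})\big)\\
&=(1-e^{-2\ep})^{\ga_r\ga_{-r}}\det T_{2N}(a_{r,\ep}).
\end{align*}
The last equality is \eqref{BOT}. With $Y=(I+S^0)\iv(S-S^0)$, formula
\eqref{BOM} now reads
\begin{equation}\label{comp}
\begin{split}
\det M_N(c_\ep)={}&(1-e^{-2\ep})^\Omega\wh E[c_\ep]
\prod_{r\in M_0}\det T_{2N}(a_{r,\ep})\\
&\times\det(I+Y)\,\big(1+O(N^{-K})\big).
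\end{split}
\end{equation}

\emph{Step 3: the limit $\ep\to0$ for fixed $N$.} Rescale all kernels by
$k(x,y)\mapsto N\iv k(x/N,y/N)$, which is a unitary equivalence. The blocks of
$S^0$ and of $S-S^0$ become, respectively,
\begin{gather}
t_j^{-2N}\mu_j(x/N)\,\frac{e^{-x-y}}{x+y}\,F^0_j(x/N,y/N),\label{S0}\\
N\iv t_j^{-2N}\mu_j(x/N)\,\kappa_{jl}(x,y)\,e^{-x-y}F_{jl}(x/N,y/N).\label{S1}
\end{gather}
For $l\ne-j$ we have $\kappa_{jl}=1$ and
$F_{jl}=u_j(x)/(1-t_j\iv t_l\iv e^{-x-y})$, while
\[
\kappa_{j,-j}=\frac{x}{x+y},\quad
F_{j,-j}=\frac{u_j(x)-u_j(0)}{x}\,\frac{x+y}{1-e^{-x-y}},\quad
F^0_j=\frac{u_j(0)(x+y)}{1-e^{-x-y}} .
\]
All these functions $F$ are smooth in $x,y\ge0$ and $\ep\in[0,1]$, with
polynomially bounded derivatives.

As $\ep\to0$, the functions $\mu_j$ converge boundedly and pointwise, so the
corresponding multiplication operators converge strongly. By
Lemma~\ref{l.trace} the rest of \eqref{S1} converges in trace norm. Also
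$(I+S^0)\iv$ converges strongly, since $\|S^0\|\le1/2$. Hence $Y$ converges in
trace norm to the operator given by the same formulas with $\ep=0$.

Moreover, $a_{j,\ep}\to\omega_{\ga_j,\ga_{-j}}$ as distributions. This follows
from bounded convergence if both exponents are imaginary, and from the
binomial series if one of them is zero. The convergence is smooth away from
$z=1$, so $c_\ep\to c$. From \eqref{comp}, \eqref{E0} and \eqref{pure} we get
\begin{equation}\label{lim}
\det M_N(c)=\cE\,\Phi_N\det(I+Y)\,\big(1+O(N^{-K})\big),
\end{equation}
where now, and from here on, $\ep=0$.

\emph{Step 4: Taylor's formula.} For $\ep=0$, the function $\mu_j(x)$ is
$x^{\ga_{-j}-\ga_j}$ times a smooth function on $[0,\infty)$ with bounded
derivatives. Write $S^0=ZA$ and $S-S^0=ZB$ with the unitary matrix
$Z=\operatorname{diag}(\zeta_j)$. Apart from the factor $N\iv$ in \eqref{S1},
the kernels of $A$ and $B$ depend on $N$ only through smooth functions of
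$(x/N,y/N)$. Expand these by Taylor's formula. The remainders and their
$y$-derivatives are bounded by $N^{-K}$ times a polynomial in $x+y$. Since the
kernel $1/(x+y)$ defines a bounded operator, this and Lemma~\ref{l.trace} give
\[
A=\sum_{k=0}^{K-1}N^{-k}A_k+O(N^{-K}),\qquad
B=\sum_{k=1}^{K-1}N^{-k}B_k+O(N^{-K}),
\]
in operator norm and in trace norm, respectively. The $A_k$ and $B_k$ do not
depend on $N$, and $\|A_0\|\le1/2$.

Because $\zeta_r\zeta_{-r}=1$, we have $ZAZ=A$. Therefore
\[
Y=(I+ZA)\iv ZB=(I-A^2)\iv(Z-A)B .
\]
Thus $Y$ has a trace norm expansion in $N\iv,N^{-2},\dots$ whose coefficients
are affine functions of $\zeta$. They are linear if $M_0=\emptyset$, since
then $A=0$. Substitute this into
$\det(I+Y)=\exp\sum_{m\ge1}(-1)^{m-1}\tr Y^m/m$ and use \eqref{lim}.
\end{proof}

\section{A continuation lemma for asymptotic expansions}
\label{s5}

Let $U\subset\C$ be a bounded domain that contains the point $1$ and a compact
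segment $\Sigma$ of positive length with $1\notin\Sigma$. The two-constants
theorem \cite[Section~4.3]{Ra} gives a number $\vartheta\in(0,1)$ such that
\begin{equation}\label{two}
|f(1)|\le\big(\sup\nolimits_\Sigma|f|\big)^\vartheta
\big(\sup\nolimits_U|f|\big)^{1-\vartheta}
\end{equation}
for all bounded analytic $f$ on $U$. We apply it after removing the terms of
an expansion by difference operators. In this way the coefficients of the
expansion never have to be computed or continued.

\begin{lemma}\label{l.cont}
Let $g_N$, $N\ge N_0$, be analytic on $U$ with $g_N=O(N^C)$ uniformly, and let
$\ro\in\R$. Suppose that for every $K$ there are a finite set $\Theta\subset\T$,
a finite set $\Lambda$ of polynomials, and bounded functions $a_{\tau\lambda}$
on $\Sigma$ such that
\begin{itemize}
\item[(i)] uniformly for $s\in\Sigma$,
\[
g_N(s)=\sum_{\tau\in\Theta}\sum_{\lambda\in\Lambda}
a_{\tau\lambda}(s)\,\tau^NN^{\lambda(s)}+O(N^{-K});
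\]
\item[(ii)] each $\lambda\in\Lambda$ has $\Re\lambda\le0$ on $\Sigma$ and
$\Re\lambda(1)\le\ro$;
\item[(iii)] the $\lambda\in\Lambda$ with $\Re\lambda(1)=\ro$ take distinct
values at $1$.
\end{itemize}
Then $g_N(1)=O(N^\ro)$.
\end{lemma}
\begin{proof}
Fix $K$ so large that $(1-\vartheta)C-\vartheta K\le\ro-1$.

We first separate the frequencies $\tau$ and pass to a real variable. For each
$N$ and $s$ there are unique polynomials $P_{\tau,N}$ of degree less than $K$
with
\[
g_{N+m}=\sum_{\tau\in\Theta}\tau^{N+m}P_{\tau,N}(m),\qquad 0\le m<K|\Theta| .
\]
Indeed, the coefficients of the $\tau^NP_{\tau,N}$ solve a confluent
Vandermonde system whose matrix depends on neither $N$ nor $s$. Put
$h_\tau(N+y)=P_{\tau,N}(y)$ for $0\le y<1$. Then $h_\tau(x)$ is analytic in
$s$, it is $O(x^C)$ on $U$, and
\begin{equation}\label{sum}
g_N=\sum_{\tau\in\Theta}\tau^Nh_\tau(N).
\end{equation}
For $s\in\Sigma$, let $f_\tau(x)=\sum_\lambda a_{\tau\lambda}x^{\lambda}$. By
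(ii), $f_\tau^{(K)}(x)=O(x^{-K})$. So by (i) the Taylor polynomials of degree
$K-1$ of the $f_\tau$ at $N$ solve the same system up to $O(N^{-K})$. Hence
$h_\tau(x)=f_\tau(x)+O(x^{-K})$ on $\Sigma$.

By (iii) we can choose $q>1$ so that the numbers $q^{\lambda(1)}$ with
$\Re\lambda(1)=\ro$ are distinct. Let $(Dh)(x)=h(qx)$ and
\[
r_\tau=\prod_{\lambda\in\Lambda}\big(D-q^{\lambda(s)}\big)\,h_\tau .
\]
This product annihilates $f_\tau$. Thus $r_\tau(x)$ is $O(x^{-K})$ on $\Sigma$
and $O(x^C)$ on $U$. By \eqref{two}, it is $O(x^{\ro-1})$ at $s=1$.

Now take $s=1$ and $x\in[N_0,qN_0]$. The last estimate says that
$y_k=q^{-k\ro}h_\tau(q^kx)$ satisfies a linear recurrence with constant
coefficients and right-hand side $O(q^{-k})$. Its characteristic roots
$q^{\lambda(1)-\ro}$ lie in the closed unit disk, and those on $\T$ are
simple. The powers of the companion matrix are therefore bounded, and $y_k$ is
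bounded uniformly in $k$ and $x$. So $h_\tau(x)=O(x^\ro)$ as $x\to\infty$, and
\eqref{sum} finishes the proof.
\end{proof}

\section{Asymptotics of the determinants for Fisher--Hartwig distributions}
\label{s6}

We can now prove the general formula.

\begin{theorem}\label{t.main}
Let $c$ be the distribution \eqref{c} with admissible exponents, and suppose
that
\[
\ro:=\max_{j\in J}\big(-1+\Re(\ga_j-\ga_{-j})\big)<0 .
\]
Let $\Omega=\sum_{r\in M_0}\ga_r\ga_{-r}$, and let $\cE$ be given by
\eqref{E0} and \eqref{E}. Then
\begin{equation}\label{main}
\det M_N(c)=G[b]^N(2N)^\Omega\big(\cE+O(N^\ro)\big).
\end{equation}
If $J=\emptyset$, the error is $O(N^{-K})$ for every $K$.
\end{theorem}
\begin{proof}
Dividing $b$ by a constant, we may assume that $G[b]=1$. The case
$J=\emptyset$ is contained in Theorem~\ref{t.exp}. Otherwise put
\[
\ga_j(s)=s\Re\ga_j+is^2\Im\ga_j,\qquad j\in J,
\]
and keep the other exponents fixed. Then $\ga_j(1)=\ga_j$. On a short segment
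$\Sigma$ of the imaginary axis around $0$, the $\ga_j(s)$, $j\in J$, lie in
$i[-\eta,\eta]$. The exponents are admissible outside a closed discrete set of
values of $s$, which meets neither $\Sigma$ nor $1$. Choose a bounded domain
$U\supset\Sigma\cup\{1\}$ whose closure avoids this set. For large $N$, the
function
\[
g_N(s)=\frac{\det M_N(c)}{\Phi_N}-\cE,
\]
formed with the exponents $\ga_j(s)$, is analytic on $U$. It is $O(N^C)$ there
by Proposition~\ref{p.bound} and \eqref{stirling}.

Theorem~\ref{t.exp} gives condition (i) of Lemma~\ref{l.cont}, with
polynomials
\[
\lambda(s)=-k+\sum_{\nu=1}^m\big(\ga_{j_\nu}(s)-\ga_{-j_\nu}(s)\big),
\qquad k\ge1,\quad0\le m\le k,\quad j_\nu\in J .
\]
They satisfy $\Re\lambda=-k$ on $\Sigma$ and $\Re\lambda(1)\le m\ro-(k-m)$. If
$M_0\ne\emptyset$, then $\ro\ge-1$. If $M_0=\emptyset$, then $m\ge1$. In both
cases $\Re\lambda(1)\le\ro$, with strict inequality for $k\ge2$. For $k=1$ we
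have $\lambda(s)=-1+s\Re\xi+is^2\Im\xi$ with $\xi=\lambda(1)+1$, so $\lambda$
is determined by $\lambda(1)$. This verifies (ii) and (iii), and hence
$g_N(1)=O(N^\ro)$.

Finally, $\Phi_N=(2N)^\Omega(1+O(N^\ro))$. This follows from \eqref{stirling}
if $M_0\ne\emptyset$, and otherwise $\Phi_N=1$.
\end{proof}

This contains \cite[Theorem~6.1]{BE}. With $\ga_{\pm r}=\alpha_r\pm\beta_r$,
the condition $\ro<0$ says that $|\Re\beta_r|<1/2$ for $r\in M_0$ and
$\Re\ga_r<1$ for $r\in M_\pm$. Our $\ro$, $\Omega$ and $2^\Omega\cE$ are the
quantities $\ro_{12}$, $\Omega_M^{\rm sym}$ and $E_M^{\rm sym}$ of that paper.
For the last of these, split the products in \eqref{E0} according to the signs
of $j$ and $l$. The further assumption
$\alpha_r\pm\beta_r\notin\Zm\cup\{0\}$ made there ensures that $\cE\ne0$, so
the error in \eqref{main} is also a relative error.

\section{Asymptotics of the determinants for piecewise continuous functions}
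\label{s7}

It remains to allow less smoothness in $b$ when all singularities are jumps.
Let $\mathcal B$ be the space of even functions in the Besov class $B_1^1$.
Even trigonometric polynomials are dense in $\mathcal B$, and by Peller's
theorem \cite[Chapter~6]{P} its norm is equivalent to
\[
\|f\|=|f_0|+\|H^{(0)}(f)\|_1 .
\]
This norm dominates a constant multiple of $\sum|f_k|$, as one sees from two
adjacent diagonals of the Hankel matrix. It also dominates the
Hilbert--Schmidt norm $(\sum_{k\ge1}k|f_k|^2)^{1/2}$. For $t=e^{i\theta_0}$,
note that
\[
\omega_{\beta,-\beta}(e^{i\theta}/t)=e^{i\beta(\theta-\theta_0-\pi)},
\qquad0<\theta-\theta_0<2\pi .
\]
The following is \cite[Theorem~7.2]{BE}.

\begin{theorem}
Let $\theta_1,\dots,\theta_R\in(0,\pi)$ be distinct, let $t_r=e^{i\theta_r}$,
and let $|\Re\beta_r|<1/2$ for all $r$. Put
\[
\phi(z)=\prod_{r=1}^R
\omega_{\beta_r,-\beta_r}(z/t_r)\,\omega_{-\beta_r,\beta_r}(zt_r),
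\qquad\Omega=-\sum_{r=1}^R\beta_r^2 .
\]
If $\log b\in\mathcal B$, then
\[
\lim_{N\to\infty}\frac{\det M_N(b\phi)}{G[b]^N(2N)^\Omega}=\cE,
\]
where $\cE$ is the constant \eqref{E} for $M_0=\{1,\dots,R\}$ and
$\ga_{\pm r}=\pm\beta_r$, that is,
\begin{align*}
\cE={}&\wh E[b]\prod_{r=1}^R
G(1+\beta_r)G(1-\beta_r)\,e^{i\pi\beta_r/2}\,|1-t_r^2|^{-\beta_r^2}\,
b_+(t_r)^{\beta_r}b_-(t_r)^{-\beta_r}\\
&\times\prod_{r<s}
\Big|\frac{1-t_rt_s\iv}{1-t_rt_s}\Big|^{2\beta_r\beta_s}.
\end{align*}
\end{theorem}
\begin{proof}
Consider the entire functions
\[
F_N(f)=e^{-Nf_0}(2N)^{-\Omega}\det M_N(e^f\phi),\qquad f\in\mathcal B .
\]
By Theorem~\ref{t.main} they converge to the asserted limit on the dense set
of trigonometric polynomials, and that limit is continuous in $f=\log b$. It
suffices to show that the $F_N$ are uniformly bounded on bounded sets, since
Cauchy's estimate then makes them equicontinuous.

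The argument of $\phi$ is an even step function with jumps of size
$2\pi|\Re\beta_r|<\pi$. It therefore lies at uniform distance less than
$\pi/2$ from a real even trigonometric polynomial. So there is an even
trigonometric polynomial $p$ such that $\sigma=e^p\phi$ satisfies
$\inf\Re\sigma>0$. By \eqref{gram}, $\|M_N(\sigma)\iv\|\le1/\inf\Re\sigma$ for
all $N$.

Let $P$ be the projection onto the span of $e_0,\dots,e_{N-1}$, and let
$X=M(f)$. The matrix of $PX(I-P)$ is a sum of two submatrices of $H^{(0)}(f)$,
one of them with its rows reversed. Hence $\|PX(I-P)\|_1\le2\|f\|$.
Differentiating $e^{-yPXP}Pe^{yX}$ with respect to $y$ gives
\[
e^{-PXP}Pe^X=P+\Delta,\qquad
\Delta=\int_0^1e^{-yPXP}PX(I-P)e^{yX}\,dy,
\]
so that $\|\Delta\|_1\le2\|f\|e^{2\|f\|_\infty}$. Multiply on the right by
$M(\sigma)PM_N(\sigma)\iv$ and take determinants on the range of $P$. Since
$\tr M_N(f)=Nf_0+\tr H_N(f)$, we obtain
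\[
F_N(p+f)=F_N(p)\,e^{\tr H_N(f)}
\det\big(P+\Delta M(\sigma)PM_N(\sigma)\iv\big).
\]
The sequence $F_N(p)$ converges. The other two factors are bounded in terms of
$\|f\|$, independently of $N$. This is the required bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE1} E.~L.~Basor and T.~Ehrhardt, Asymptotic formulas for
determinants of a sum of finite Toeplitz and Hankel matrices,
\emph{Math. Nachr.} 228 (2001), 5--45.
\bibitem{BE} E.~L.~Basor and T.~Ehrhardt, Asymptotic formulas for the
determinants of symmetric Toeplitz plus Hankel matrices,
\emph{Oper. Theory Adv. Appl.} 135 (2002), 61--90.
\bibitem{BE2} E.~L.~Basor and T.~Ehrhardt, Determinant computations for some
classes of Toeplitz-Hankel matrices, \emph{Oper. Matrices} 3 (2009),
167--186; arXiv:0804.3073.
\bibitem{BEW} E.~L.~Basor, T.~Ehrhardt and H.~Widom, On the determinant of a
certain Wiener-Hopf + Hankel operator, arXiv:math/0304002.
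\bibitem{BW} E.~L.~Basor and H.~Widom, Wiener-Hopf determinants with
Fisher-Hartwig symbols, arXiv:math/0205198.
\bibitem{BO} A.~Borodin and A.~Okounkov, A Fredholm determinant formula for
Toeplitz determinants, \emph{Integral Equations Operator Theory} 37 (2000),
386--396.
\bibitem{BS} A.~B\"ottcher and B.~Silbermann, Toeplitz matrices and
determinants with Fisher-Hartwig symbols, \emph{J. Funct. Anal.} 63 (1985),
178--214.
\bibitem{BoW} A.~B\"ottcher and H.~Widom, Two elementary derivations of the
pure Fisher-Hartwig determinant, \emph{Integral Equations Operator Theory} 53
(2005), 593--596.
\bibitem{CMNN} R.~Chhaibi, P.-L.~M\'eliot, J.~Najnudel and A.~Nikeghbali,
Fisher--Hartwig asymptotics and critical moments for the circular beta
ensemble, arXiv:2611.02205.
\bibitem{DIK} P.~Deift, A.~Its and I.~Krasovsky, Asymptotics of Toeplitz,
Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities,
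\emph{Ann. of Math.} 174 (2011), 1243--1299.
\bibitem{DIK2} P.~Deift, A.~Its and I.~Krasovsky, On the asymptotics of a
Toeplitz determinant with singularities, arXiv:1206.1292.
\bibitem{E} T.~Ehrhardt, \emph{Toeplitz determinants with several
Fisher-Hartwig singularities}, dissertation, Technische Universit\"at
Chemnitz, 1997.
\bibitem{GC} J.~S.~Geronimo and K.~M.~Case, Scattering theory and polynomials
orthogonal on the unit circle, \emph{J. Math. Phys.} 20 (1979), 299--310.
\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1983.
\bibitem{MM} K.~T.-R.~McLaughlin and P.~D.~Miller, The $\bar\partial$ steepest
descent method and the asymptotic behavior of polynomials orthogonal on the
unit circle with fixed and exponentially varying nonanalytic weights,
\emph{Int. Math. Res. Pap.} (2006).
\bibitem{P} V.~V.~Peller, \emph{Hankel Operators and Their Applications},
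Springer, 2003.
\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.
\end{thebibliography}

\end{document}
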